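\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\et}{{\varepsilon\tau}}
\newcommand{\QC}{\mathbf{QC}}
\newcommand{\QH}{\mathbf{QH}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\Sk}{\mathit{Sk}}
\newcommand{\Ax}{\mathit{Ax}}
\newcommand{\Ind}{\mathit{Ind}}
\newcommand{\Sel}{\mathit{Sel}}
\newcommand{\Eq}{\mathit{Eq}}
\newcommand{\Bd}{\mathit{Bd}}
\newcommand{\Two}{\mathit{Two}}
\newcommand{\Add}{\mathit{Add}}
\newcommand{\Mul}{\mathit{Mul}}
\newcommand{\Exp}{\mathit{Exp}}
\newcommand{\Pred}{\mathit{Pred}}
\newcommand{\Pair}{\mathit{Pair}}
\newcommand{\Cube}{\mathit{Cube}}
\newcommand{\ex}{{\mathrm{exp}}}
\newcommand{\sq}{{\mathrm{sq}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
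\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Lower Bounds for the Second Epsilon Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  By the second $\eps$-theorem, a proof in Hilbert's $\eps$-calculus
  can be turned into a proof in predicate logic. We show that, even in
  pure logic without identity and with unrestricted use of cut, this
  is as costly as cut elimination. There are sentences which have
  $\eps$-proofs with $O(n)$ critical formulas, but for which the number
  of quantifier inferences in any first-order proof is at least a tower
  of $n$ twos. The same holds over every intermediate logic. If
  propositional steps are counted too, the speed-up is at least doubly
  exponential. If symbols are counted, a single Skolem function yields
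  an exponential speed-up, and nested Skolem axioms a doubly
  exponential one. In particular, Skolem functions cannot be
  eliminated from identity-free proofs at polynomial cost.
\end{abstract}

\maketitle

\section{Introduction}

Hilbert's $\eps$-calculus replaces quantifiers by terms $\eps_x A(x)$,
and quantifier inferences by \emph{critical formulas} $A(t) \to
A(\eps_x A(x))$. Everything else in an $\eps$-proof is propositional
logic. Two theorems of Hilbert and Bernays~\cite{HB} relate the
calculus to predicate logic:
\begin{enumerate}
  \item The extended first $\eps$-theorem extracts a Herbrand
  disjunction from an $\eps$-proof.
  \item The second $\eps$-theorem says that a first-order sentence is
  provable in predicate logic if its translation has an $\eps$-proof.
\end{enumerate}
Baaz and Zach~\cite{BZ} determined the intermediate logics for which
the first of these holds, and singled out the second as the next
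object of study. They stress that the output of Hilbert's method does
not depend on how complicated the propositional part of a proof is.
What matters is the number of critical formulas, the \emph{critical
count}.

The cost of the first theorem is known. Moser and Zach~\cite{MZ} bound
the length of the Herbrand disjunction by a tower of exponentials
whose height is linear in the critical count, and by the examples of
Statman~\cite{Statman} and Orevkov~\cite{Orevkov} such a tower is
needed. The usual proof of the second theorem passes through a
Herbrand disjunction and inherits this bound. But those examples give
no lower bound for the second theorem, since they have short
first-order proofs with cuts. Can the detour be avoided? Are
$\eps$-terms just another notation for quantifiers, or do they allow
arguments for which predicate logic has no counterpart of comparable
length?

The same question is well known for Skolem functions. Pudl\'ak asked
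whether adding a Skolem axiom can shorten proofs superexponentially
\cite[Problem~22]{CK}. Avigad~\cite{Avigad} eliminated Skolem
functions at polynomial cost from theories which code finite
functions. Baaz, Hetzl, and Weller~\cite{BHW} proved exponential upper
and lower bounds for cut-free proofs. Komara~\cite{Komara} obtained a
linear bound under a restriction on the cuts, and notes that the
general problem is open both with and without identity. Aguilera and
Baaz~\cite{AB} and Baaz and Loli\'c~\cite{BL1,BL2} found
non-elementary speed-ups for the $\eps$-calculus and related systems,
but over first-order proofs in which cuts are absent or restricted.

We give lower bounds against \emph{all} first-order proofs. As
in~\cite{BZ}, we work in pure logic. In particular, nothing is assumed
about the values of an $\eps$-term on indiscernible arguments. The
main result (Theorem~\ref{thm:tower}) is that the detour cannot be
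avoided: there are sentences of size $O(n)$ whose translations have
$\eps$-proofs with $O(n)$ critical formulas, while the number of
quantifier inferences in any first-order proof is at least a tower of
$n$ twos. The height of this tower is of the right order
(Remark~\ref{rem:optimal}). Table~\ref{table} lists the corresponding
results for finer measures of proofs.

\begin{table}[t]
\centering\small
\begin{tabular}{l|l|l|l|l}
  \hline\hline
  Added to pure logic & Measure & With & Without & \\
  \hline
  $\eps$-terms, or one unary & critical formulas, & $O(n)$ &
    tower of & \ref{thm:tower}, \ref{cor:intermediate}\\
  \quad Skolem function & quantifier inferences & & $n$ twos & \\
  $\eps$-terms, or one binary & lines, with finitely & $O(n)$ &
    $2^{2^{n-2}}$ & \ref{thm:lines}\\
  \quad Skolem function & many schemas & & & \\
  One binary Skolem function & symbols & $s$ & $2^{s^\delta}$ &
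    \ref{cor:symbols}\\
  Nested Skolem axioms & symbols & $O(n^2)$ & $2^{2^{n-2}}$ &
    \ref{cor:nested}\\
  \hline\hline
\end{tabular}
\vspace{4pt}
\caption{Upper bounds with, and lower bounds without, $\eps$-terms or
Skolem functions}
\label{table}
\end{table}

After fixing the calculi in Section~\ref{sec:prelim}, we introduce our
sentences in Section~\ref{sec:principle}. They deny that a certain
system of parity constraints on a three-dimensional torus can be met.
Every edge of the torus may have several representatives, and the
constraints speak about representatives. To reach a contradiction one
has to fix a representative of every edge at once. In
Section~\ref{sec:lower} we show that a first-order proof can do this
only with a very large number of variables.

In Section~\ref{sec:selectors} we show that the sentences have short
proofs as soon as some formula provably selects representatives. A
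Skolem function does not by itself make such a selection, since
without identity its values depend on the representatives it is
applied to. We overcome this in two ways. In Section~\ref{sec:orbit}
we select the elements of one orbit of a unary function, and use large
tautologies to obtain the recursion equation of that orbit. In
Section~\ref{sec:pairing} we select the values of the terms built from
a binary function, and replace identity by a finite sequence of
indiscernibility relations. Section~\ref{sec:intermediate} extends the
main result to intermediate logics.

Several ingredients come from elsewhere. The parity constraints are
Tseitin's~\cite{Tseitin}. The device of hiding parities behind
interchangeable representatives is that of Cai, F\"urer, and
Immerman~\cite{CFI}. Proving that many variables are needed by means
of a system of local models is familiar from algebraic logic;
see~\cite{HHM}. The short proofs of induction go back to
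Gentzen~\cite{Gentzen} and Solovay; see~\cite{Pudlak}. Shifting a long
expression by a single substitution is an idea of
Yukami~\cite{Yukami}.

\section{Preliminaries}\label{sec:prelim}

We identify expressions which differ only in the names of bound
variables. A \emph{tautology} is any substitution instance of a
classical propositional tautology.

\begin{defn}
  The calculus $\QC$ has as axioms all tautologies and the quantifier
  axioms $\forall x\,A(x) \to A(t)$ and $A(t) \to \exists x\,A(x)$. Its
  rules are modus ponens and
  \[
    \frac{B \to A(x)}{B \to \forall y\,A(y)} \qquad
    \frac{A(x) \to B}{\exists y\,A(y) \to B}
  \]
  where the eigenvariable $x$ is not free in the conclusion. $\QC^=$
  has in addition the axioms $t = t$ and $s = t \to (A(s) \to A(t))$
  for atomic~$A$.

  The \emph{quantifier count} of a proof is the number of quantifier
  axioms and applications of quantifier rules in it. Its \emph{length}
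  is the number of lines and its \emph{size} the number of symbols. A
  proof is \emph{schematic} if the tautologies it uses as axioms are
  instances of a fixed finite complete set of propositional schemas.
\end{defn}

A proof in the sequent calculus, with arbitrary cuts, translates into
$\QC$ with a linear increase in the number of quantifier inferences.
So our lower bounds apply to it as well.

\begin{defn}
  The \emph{$\et$-translation} $A^\et$ leaves atoms unchanged, commutes
  with the connectives, and satisfies
  \[
    (\exists x\,A(x))^\et = A^\et(\eps_x A^\et(x)), \qquad
    (\forall x\,A(x))^\et = A^\et(\tau_x A^\et(x)).
  \]
  An \emph{$\et$-proof} is a quantifier-free derivation by modus ponens
  from tautologies and critical formulas $A(t) \to A(\eps_x A(x))$ and
  $A(\tau_x A(x)) \to A(t)$. Its \emph{critical count} is the number of
  critical formulas used.
\end{defn}

This is the classical case of the calculus of~\cite{BZ}. Reading
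$\tau_x A$ as $\eps_x \lnot A$ turns an $\et$-proof into a proof in
Hilbert's $\eps$-calculus without increasing the critical count.

\begin{defn}
  If $f$ does not occur in $G(\vec x, z)$, the \emph{Skolem axiom} for
  $G$ and $f$ is $\forall \vec x\,(\exists z\,G(\vec x, z) \to G(\vec x,
  f(\vec x)))$. A sequence of Skolem axioms is \emph{nested} if the
  function symbol introduced by each one is absent from the earlier
  ones (it may occur in the later ones).
\end{defn}

A sentence which does not contain the new symbols and is provable from
nested Skolem axioms is valid. The following lemma will allow us to
describe short proofs by semantic arguments.

\begin{lem}\label{lem:instances}
  For every valid formula $V$ there is a constant $c$ with the
  following property. If $V'$ results from $V$ by substituting formulas
  for predicate symbols, then $V'$ has a schematic proof of length at
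  most $c$ and size at most $c|V'|$, and $(V')^\et$ has a schematic
  $\et$-proof of length at most~$c$.
\end{lem}

\begin{proof}
  Fix a tree-like schematic proof of $V$ with distinct eigenvariables.
  Rename its variables apart from those of the substituted formulas,
  and carry out the substitution in every line. This gives the first
  claim. For the second, translate every line and substitute the
  appropriate $\eps$- or $\tau$-term for each eigenvariable in the
  subproof above its inference. Quantifier axioms become critical
  formulas and quantifier rules become repetitions; cf.\
  \cite[\S3]{BZ} and \cite[Lemma~7]{MZ}.
\end{proof}

\section{A Parity Principle}\label{sec:principle}

For $m \ge 81$ let $N = N(m)$ be the largest number with $3N^3 \le m$.
The \emph{torus} $\mathbb{T}_m$ is the cubical complex which is the
product of three cycles of length~$N$. It has $3N^3$ edges, $3N^3$
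squares, and $N^3$ cubes. We number the edges, and also the squares,
from $0$ to $3N^3-1$, primitive recursively in~$m$. Let $b(\kappa) =
1$ if $\kappa$ is the cube at the origin and $b(\kappa) = 0$ for the
other cubes. Every square is a face of exactly two cubes. Summing over
all cubes, we find:
\begin{equation}\label{eq:parity}
  \parbox{0.8\linewidth}{There is no set of squares which, for every
  cube $\kappa$, contains a number of faces of $\kappa$ congruent to
  $b(\kappa)$ modulo~$2$.}
\end{equation}
Fix translation invariant orderings of the four sides of each square
and of the twelve edges of each cube. There are then six fixed
quadruples $\vec x^{\,1}$, \dots, $\vec x^{\,6}$ taken from $x_1$,
\dots, $x_{12}$ such that, if $x_1$, \dots, $x_{12}$ list the edges of
a cube in order, the $\vec x^{\,q}$ list the sides of its faces in
order. Each $x_i$ occurs in two of them.

Let $\mathfrak{N}$ be the structure on $\Nat$ with the following
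relations:
\begin{align*}
  x \sim y &: x = y & Z(x) &: x = 0\\
  \Two(x) &: x = 2 & \Pred(x,z) &: z = \max(x-1,0)\\
  \Add(x,y,z) &: z = x+y & \Mul(x,y,z) &: z = xy\\
  \Exp(y,z) &: z = 2^y & \Pair(x,y,z) &: z = \langle x,y\rangle
\end{align*}
and, for $\beta = 0,1$, the relation $\Cube_\beta(m, x_1, \dots,
x_{12})$ which holds if $m \ge 81$ and the $x_i$ number, in order, the
edges of a cube $\kappa$ of $\mathbb{T}_m$ with $b(\kappa) = \beta$.
Here $\langle x,y\rangle$ is $y^2+x$ if $x<y$ and $x^2+x+y$ otherwise.
For each $a$, this function maps the pairs of numbers below $a$
bijectively onto the numbers below~$a^2$.

Formulas in the language of $\mathfrak{N}$ are called
\emph{arithmetical}. This language has no function symbols, and $\sim$
is an ordinary predicate symbol. Let $\Th$ be the set of arithmetical
sentences true in~$\mathfrak{N}$. In a model of $\Th$, the relation
$\sim$ is a congruence and the quotient is elementarily equivalent
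to~$\mathfrak{N}$. We call the classes \emph{numbers}, and say that an
element \emph{represents} its class. Expressions like $x < y$ or $x <
a + 2^y$ abbreviate fixed arithmetical formulas.

Let $R$ be a new four-place predicate symbol. It is \emph{not} assumed
to respect~$\sim$. Let $\Theta(m)$ be the conjunction of $m \ge 81$
and the two formulas
\begin{align*}
  & \forall x_1 \dots \forall x_{12}\,\bigl(\Cube_0(m,\vec x) \to
    \lnot(R(\vec x^{\,1}) \oplus \dots \oplus R(\vec x^{\,6}))\bigr),\\
  & \forall x_1 \dots \forall x_{12}\,\bigl(\Cube_1(m,\vec x) \to
    R(\vec x^{\,1}) \oplus \dots \oplus R(\vec x^{\,6})\bigr),
\end{align*}
where $\oplus$ abbreviates exclusive disjunction.

\begin{defn}\label{defn:blocks}
  A sentence, possibly containing additional predicate and function
  symbols, is \emph{arithmetically valid} if it is true in every
  structure which satisfies~$\Th$. In
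  Sections~\ref{sec:selectors}--\ref{sec:pairing} we exhibit finitely
  many arithmetically valid sentences~$V$. By compactness there is
  $\Gamma \in \Th$ such that $\Gamma \to V$ is valid for all of them.
  Fix such a~$\Gamma$. A \emph{block} is a sentence obtained from one of
  these $V$ by substituting formulas for predicate symbols other than
  $R$ and the arithmetical ones.
\end{defn}

The sentences $V$ will depend neither on $\Gamma$ nor on the
parameter~$n$, so there is no circularity.

\begin{defn}
  For a formula $T(m)$, let
  \begin{align*}
    T^\ex(m) &\equiv \exists y\,(T(y) \land \Exp(y,m)), &
    G(T) &\equiv \lnot\exists m\,(T(m) \land \Theta(m)),\\
    T^\sq(m) &\equiv \exists y\,(T(y) \land \Mul(y,y,m)), &
    E(T) &\equiv \lnot(\Gamma \land \exists m\,(T(m) \land \Theta(m))).
  \end{align*}
  Put $T_0 \equiv D_0 \equiv \Two$, $T_{k+1} \equiv T_k^\ex$, and
  $D_{k+1} \equiv D_k^\sq$. Our sentences are
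  \[ E_n \equiv E(T_n) \quad\text{and}\quad E'_n \equiv E(D_n). \]
\end{defn}

Both have size $O(n)$ and contain neither identity nor function
symbols. In $\mathfrak{N}$, the formula $D_n$ defines $2^{2^n}$ and
$T_n$ defines $M_n$, where $M_0 = 2$ and $M_{k+1} = 2^{M_k}$.

Let $\Sk_p$ be the Skolem axiom for $\Pred$ and a unary symbol $p$, and
$\Sk_g$ that for $\Pair$ and a binary symbol~$g$.

\begin{lem}\label{lem:assembly}
  Let $T(m)$ be arithmetical.
  \begin{enumerate}
    \item Suppose $G(T)$ is a tautological consequence of $r$ sentences,
    each of which is a block, or $\Sk_p$, or the universal closure of a
    tautology with at most four free variables. Then $E(T)$ has a proof
    from $\Sk_p$ with quantifier count $O(r)$, and $E(T)^\et$ has an
    $\et$-proof with critical count $O(r)$.
    \item Suppose $G(T)$ has a derivation by modus ponens from blocks
    and Skolem axioms which has $r$ lines, each of size at most~$s$.
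    Then $E(T)$ has a schematic proof from these Skolem axioms of length
    $O(r)$ and size $O(rs)$. If $\Sk_g$ is the only Skolem axiom used,
    $E(T)^\et$ has a schematic $\et$-proof of length $O(r)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Lemma~\ref{lem:instances} applies to $\Gamma \to B$ for every
  block~$B$, with one constant~$c$. The closure of a tautology as in (1)
  requires at most four quantifier inferences, and its translation is a
  tautology. From these sentences and the Skolem axioms, $\Gamma \to
  G(T)$ and hence $E(T)$ follow propositionally. In case (2) this takes
  $O(r)$ schematic steps: prefix each line with $\Gamma \to{}$. The
  propositional steps are preserved by the translation.

  It remains to remove the Skolem axiom from the $\et$-proofs. Replace
  $p(s)$ everywhere by $\eps_z \Pred(s,z)$, and $g(s,t)$ by $\eps_z
  \Pair(s,t,z)$. This replacement commutes with substitution, so it
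  preserves critical formulas. It leaves $E(T)^\et$ unchanged and turns
  the translation of the Skolem axiom into a formula of the form $A \to
  A$.
\end{proof}

\section{The Principle Has No Proofs with Few Quantifier Inferences}
\label{sec:lower}

The \emph{width} of a formula is the largest number of free variables
in any of its subformulas. The width of a proof is the largest width
of its lines. We first reduce quantifier count to width.

\begin{lem}\label{lem:width}
  Let $E$ be a sentence without function symbols or constants which
  contains $v$ quantifiers. If $E$ has a $\QC^=$-proof with quantifier
  count~$q$, it has one of width at most $2q+v+1$ whose nonlogical
  symbols all occur in~$E$.
\end{lem}

\begin{proof}
  Let $z$ be a new variable. Replace every maximal term which is not a
  variable by~$z$, and every atom whose predicate symbol is neither $=$
  nor in $E$ by~$\bot$. Replace every free variable which is not an
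  eigenvariable by $z$ as well. The result is a proof of $E$ with at most
  $q+1$ free variables.

  The \emph{shape} of a formula is what remains when all its variables
  are erased. Call a quantified formula \emph{active} if it has the shape
  of a subformula of $E$, or of the quantified formula displayed in one
  of the quantifier axioms or rules used. There are at most $q+v$ such
  shapes. Define $A^\circ$ by letting ${}^\circ$ fix atoms, commute with
  connectives and with the initial quantifier of an active formula, and
  send all other quantified formulas to~$\bot$. This operation commutes
  with substitution of variables, creates no free variables, and
  fixes~$E$. So it transforms the proof into another proof of~$E$. A
  formula and its proper subformulas have different shapes. Hence
  quantifiers are now nested at most $q+v$ deep, and the width is at
  most $(q+1)+(q+v)$.
\end{proof}

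Now fix $m \ge 81$ and let $N = N(m)$. We define a semantics for
formulas of small width in which $\Theta(m)$ is true. Informally, each
number has two representatives. A state does not say which of them a
variable denotes. It records only the parities which can be observed
on surfaces spanned by the edges currently named.

Chains in $\mathbb{T}_m$ are taken over $\FF$. For $i < 3N^3$ let
$e(i)$ be the edge numbered~$i$, and let $e(i) = 0$ for larger~$i$. Let
$X$ be a set of fewer than $N$ variables and $\alpha\colon X \to \Nat$.
Project the edges $e(\alpha(x))$, with their endpoints, to each of the
three cycles, and let $U(\alpha)$ be the product of the three
projections. Each projection has fewer than $N$ edges, so it is a
disjoint union of paths. Hence every component of $U(\alpha)$ is
contractible, and:
\begin{equation}\label{eq:acyclic}
  \parbox{0.8\linewidth}{In $U(\alpha)$, every $1$-cycle and every
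  $2$-cycle is a boundary, and $\partial$ is injective on $3$-chains.}
\end{equation}
If all edges of a square or cube are among the $e(\alpha(x))$, then it
belongs to $U(\alpha)$. We regard subsets $Y$ of $X$ as vectors in
$\FF^X$, extend $b$ linearly to $3$-chains, and consider the vector
space
\[
  W(\alpha) = \Bigl\{(\sigma, Y) : \sigma \text{ a $2$-chain of }
  U(\alpha),\ Y \subseteq X,\ \partial\sigma = \sum_{x \in Y}
  e(\alpha(x))\Bigr\}.
\]

\begin{defn}
  A \emph{state} on $X$ is a pair $w = (\alpha, h)$, where $\alpha\colon
  X \to \Nat$ and $h\colon W(\alpha) \to \FF$ is a linear map with
  $h(\partial\kappa, 0) = b(\kappa)$ for all $3$-chains $\kappa$ of
  $U(\alpha)$.

  If $\iota\colon X \to X'$ is a map between sets of fewer than $N$
  variables and $w' = (\alpha', h')$ is a state on $X'$, then $\iota^* w'$
  is the state $(\alpha'\circ\iota, h)$ on $X$ with
  \[ h(\sigma, Y) = h'\Bigl(\sigma, \sum_{x \in Y}\iota(x)\Bigr). \]
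  If $\iota$ is an inclusion, we call $\iota^* w'$ a \emph{restriction}
  of $w'$, and $w'$ an \emph{extension} of it.
\end{defn}

This makes sense because $U(\alpha'\circ\iota) \subseteq U(\alpha')$,
and we have $(\iota'\circ\iota)^* = \iota^*\circ\iota'^*$. There is one
state on the empty set. The \emph{flip} of a state at a variable $y$ is
obtained by adding to $h(\sigma, Y)$ the coefficient of $y$ in~$Y$. It
is again a state, with the same restriction to the other variables.

\begin{lem}\label{lem:extension}
  Let $w$ be a state on $X$, where $|X| \le N-2$, and let $y \notin X$
  and $i \in \Nat$. Then $w$ has an extension to $X \cup \{y\}$ which
  assigns $i$ to~$y$. It is unique up to a flip at~$y$.
\end{lem}

\begin{proof}
  Let $w = (\alpha, h)$ and let $\alpha^+$ extend $\alpha$ by $y \mapsto
  i$. The space $W(\alpha^+)$ contains $W(\alpha)$, and also the space
  $B$ of all $(\partial\kappa, 0)$ with $\kappa$ a $3$-chain of
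  $U(\alpha^+)$. By \eqref{eq:acyclic}, the map $(\partial\kappa, 0)
  \mapsto b(\kappa)$ is well defined on~$B$. Suppose $(\partial\kappa, 0)
  \in B \cap W(\alpha)$. Then $\partial\kappa$ is a $2$-cycle of
  $U(\alpha)$, so it is $\partial\kappa'$ for a $3$-chain $\kappa'$ of
  $U(\alpha)$. By injectivity, $\kappa' = \kappa$, and so
  $h(\partial\kappa, 0) = b(\kappa)$. The two linear maps thus agree on
  $B \cap W(\alpha)$, and have a common linear extension to
  $W(\alpha^+)$. This proves existence.

  The difference $d$ of two such extensions vanishes on $B + W(\alpha)$.
  Let $(\sigma, Y) \in W(\alpha^+)$ with $y \notin Y$. Then
  $\partial\sigma$ is a $1$-cycle of $U(\alpha)$, so it is
  $\partial\sigma'$ for a $2$-chain $\sigma'$ of $U(\alpha)$. The
  $2$-cycle $\sigma + \sigma'$ is a boundary in $U(\alpha^+)$. Hence
  \[ (\sigma, Y) = (\sigma+\sigma', 0) + (\sigma', Y) \in B + W(\alpha). \]
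  So $d$ vanishes wherever the coefficient of $y$ does. Therefore $d$ is
  either $0$ or that coefficient.
\end{proof}

\begin{lem}\label{lem:onto}
  Let $\iota\colon X \to X'$, where $|X|, |X'| \le N-2$. Let $y \notin X
  \cup X'$ and let $\iota_+$ extend $\iota$ by $y \mapsto y$. For every
  state $w'$ on $X'$, the map $\iota_+^*$ sends the extensions of $w'$ to
  $X' \cup \{y\}$ onto the extensions of $\iota^* w'$ to $X \cup \{y\}$.
\end{lem}

\begin{proof}
  It sends extensions to extensions, since pullbacks compose. Let $u$
  extend $\iota^* w'$. By Lemma~\ref{lem:extension}, $w'$ has an
  extension $u'$ which assigns the same number to $y$ as $u$ does, and
  $\iota_+^* u'$ is $u$ or its flip at~$y$. As $y \notin \iota(X)$,
  flipping at $y$ commutes with $\iota_+^*$. So either $u'$ or its flip
  is sent to~$u$.
\end{proof}

\begin{defn}
  Let $A$ be a formula of width at most $N-2$ built from $R$, $=$, and
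  the arithmetical predicates, and let $w = (\alpha, h)$ be a state on
  $\FV(A)$. We define $w \models A$ as follows. A state on a larger set
  is said to satisfy a formula if its restriction to the free variables
  does.
  \begin{enumerate}
    \item An arithmetical atom is satisfied iff it is true in
    $\mathfrak{N}$ under~$\alpha$.
    \item $w \models x = y$ iff $\alpha(x) = \alpha(y)$ and $h(0, x+y) =
    0$.
    \item $w \models R(x_1,x_2,x_3,x_4)$ iff the $\alpha(x_i)$ number, in
    order, the sides of a square $\sigma$, and $h(\sigma,
    x_1+x_2+x_3+x_4) = 1$.
    \item The connectives are evaluated classically.
    \item $w \models \exists y\,B$ (respectively, $\forall y\,B$) iff some
    (every) extension of $w$ to $\FV(A) \cup \{y\}$ satisfies~$B$.
  \end{enumerate}
  $A$ is \emph{locally valid} if every state on $\FV(A)$ satisfies it.
\end{defn}

The definition is invariant under permutations of the variables, so
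the names of bound variables do not matter.

\begin{lem}\label{lem:subst}
  Let $A$ have width at most $N-2$, let $\iota\colon \FV(A) \to X'$, and
  let $A\iota$ be the result of substituting $\iota(x)$ for each free
  variable~$x$. For every state $w'$ on $X'$, $w' \models A\iota$ iff
  $\iota^* w' \models A$.
\end{lem}

\begin{proof}
  By induction on~$A$. Since pullbacks compose, we may assume that
  $\iota$ is onto, and the steps for the connectives are immediate. For
  atoms the claim is the definition of $\iota^* w'$. For a quantifier,
  choose the bound variable outside $\FV(A) \cup X'$, and apply
  Lemma~\ref{lem:onto} and the induction hypothesis.
\end{proof}

\begin{prop}\label{prop:sound}
  Every line of a $\QC^=$-proof of width at most $N-2$ in this language
  is locally valid.
\end{prop}

\begin{proof}
  Tautologies are locally valid by clause~(4). The identity axioms are
  locally valid because $h$ is linear: if $h(0,x+y) = 0$, exchanging $x$
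  for $y$ in the second argument of $h$ does not change its value.

  Suppose $w$ is a state on the free variables of $\forall x\,A(x) \to
  A(y)$ and $w \models \forall x\,A(x)$. If $x$ is not free in $A$, then
  $w \models A$ because extensions exist. Otherwise, let $\iota$ send $x$
  to $y$ and fix the other free variables of~$A$. Then $\iota^* w$
  extends the restriction of $w$ to $\FV(\forall x\,A)$, so $\iota^* w
  \models A(x)$. By Lemma~\ref{lem:subst}, $w \models A(y)$.

  Modus ponens preserves local validity, since by
  Lemma~\ref{lem:extension} every state on $\FV(B)$ extends to one on
  $\FV(A \to B)$.

  Suppose $B \to A(x)$ is locally valid, $w$ is a state on $X = \FV(B \to
  \forall x\,A(x))$, $x \notin X$, and $w \models B$. Let $u$ extend the
  restriction of $w$ to $\FV(\forall x\,A)$ by the variable~$x$. By
  Lemma~\ref{lem:onto}, $u$ is a restriction of an extension $w^+$ of $w$
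  to $X \cup \{x\}$. Since $w^+ \models B$, we get $w^+ \models A(x)$ and
  so $u \models A(x)$. Thus $w \models \forall x\,A(x)$. The axiom and
  rule for $\exists$ are dual.
\end{proof}

\begin{thm}\label{thm:lower}
  For all sufficiently large $n$, every $\QC^=$-proof of $E_n$ has
  quantifier count at least $M_{n-1}$, and every $\QC^=$-proof of $E'_n$
  has quantifier count at least $2^{2^{n-2}}$.
\end{thm}

\begin{proof}
  Let $T$ be $T_n$ or $D_n$, let $m \ge 81$ be the number it defines, and
  let $N = N(m)$. Suppose $E(T)$ has a proof of width at most $N-2$ in
  the language just considered.

  By Lemma~\ref{lem:extension} and induction, a state $(\alpha, h)$
  satisfies an arithmetical formula iff the formula is true in
  $\mathfrak{N}$ under~$\alpha$. So $\Gamma$ is satisfied, and a state
  which assigns $m$ to $z$ satisfies~$T(z)$. It also satisfies
  $\Theta(z)$. For suppose an extension $(\alpha, h)$ assigns to $x_1$,
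  \dots, $x_{12}$ the numbers of the edges of a cube $\kappa$ with faces
  $\sigma_1$, \dots, $\sigma_6$. Let $Y_q$ be the sum of the variables in
  $\vec x^{\,q}$. Each variable occurs in two of the $Y_q$, and $\kappa$
  lies in $U(\alpha)$. Hence
  \[
    \sum_{q=1}^6 h(\sigma_q, Y_q) = h(\partial\kappa, 0) = b(\kappa),
  \]
  so the number of satisfied atoms $R(\vec x^{\,q})$ has the required
  parity. It follows that the empty state does not satisfy $E(T)$,
  contrary to Proposition~\ref{prop:sound}.

  By Lemma~\ref{lem:width}, the quantifier count $q$ of any proof of
  $E(T)$ therefore satisfies $2q + O(n) \ge N = \lfloor
  (m/3)^{1/3}\rfloor$. Now put $m = 2^{M_{n-1}}$ or $m = 2^{2^n}$.
\end{proof}

\section{Selectors and Order Induction}\label{sec:selectors}

We turn to the short proofs. In the lemmas of this and the next two
sections, letters such as $I$, $T$, $C$, and $F$ are predicate symbols,
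so each lemma concerns finitely many fixed sentences. These are the
sentences referred to in Definition~\ref{defn:blocks}. In their proofs
we argue in an arbitrary structure satisfying~$\Th$. We may use any
arithmetical truth there, but we may not use induction for formulas
containing other symbols unless it is a hypothesis.

The first thing needed is order induction up to a large number. Let
$\vec z$ be three parameters, which we usually suppress. Call $I(x,
\vec z)$ \emph{progressive} if $\forall x\,(\forall y{<}x\,I(y) \to
I(x))$, and let $\Ind(I,T)$ be the sentence
\[
  \forall \vec z\,\bigl(I \text{ is progressive} \to \forall m\,(T(m) \to
  \forall x{\le}m\,I(x))\bigr).
\]
Write $I^<(a)$ for $\forall x{<}a\,I(x)$, and put
\begin{align*}
  K(c) &\equiv \forall a\,(I^<(a) \to I^<(a+c)),\\
  I^\ex(y) &\equiv K(2^y),\\
  I^\sq(y) &\equiv \forall c\,(K(c) \to K(cy)).
\end{align*}
These formulas respect $\sim$ in the displayed argument even if $I$
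does not.

\begin{lem}\label{lem:ind}
  The following are arithmetically valid:
  \[
    \Ind(I,\Two), \quad \Ind(I^\ex,T) \to \Ind(I,T^\ex), \quad
    \Ind(I^\sq,T) \to \Ind(I,T^\sq).
  \]
\end{lem}

\begin{proof}
  Let $I$ be progressive. Then $K(0)$ and $K(1)$ hold, and $K$ is closed
  under addition. Moreover, $K(m)$ implies $K(m+1)$, hence $I^<(m+1)$,
  that is, $\forall x{\le}m\,I(x)$. As $K(2)$ holds, the first sentence
  follows.

  By the closure properties of $K$, both $I^\ex$ and $I^\sq$ hold of $0$
  and pass from $y-1$ to~$y$. So they are progressive. Suppose $T(y)$.
  The antecedent of the second sentence gives $K(2^y)$. That of the third
  gives $I^\sq(y)$, which applied twice to $K(1)$ yields $K(y^2)$.
\end{proof}

\begin{cor}\label{cor:ind}
  For every formula $I(x,\vec z)$, each of $\Ind(I,T_n)$ and
  $\Ind(I,D_n)$ follows by modus ponens from $n+1$ blocks of size at most
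  $2^{O(n)}|I|$.
\end{cor}

\begin{proof}
  Apply the operation ${}^\ex$ (or ${}^\sq$) $n$ times to~$I$. Use the
  first sentence of Lemma~\ref{lem:ind} for the result, and then the
  second (or third) $n$ times. Each operation multiplies the size by at
  most a constant.
\end{proof}

The second thing needed is a choice of representatives. Let $x \approx
y$ be the formula which says that $x \sim y$ and that $x$ and $y$ are
interchangeable in each argument place of~$R$:
\[
  x \sim y \land \forall u\,\forall v\,\forall w\,\bigl((R(x,u,v,w)
  \leftrightarrow R(y,u,v,w)) \land \dots \land (R(u,v,w,x)
  \leftrightarrow R(u,v,w,y))\bigr).
\]
It defines an equivalence relation which $R$ respects.

\begin{defn}
  A set $C$ is an \emph{$F$-selector below $m$} if
  \[
    \forall x{<}m\,\exists u\,(u \sim x \land C(u)) \land
    \forall u\,\forall u'\,(C(u) \land C(u') \land u \sim u' \to F(u,u')).
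  \]
  For $C(u,e_0,e_1)$ with two parameters, $\Sel(C,F,T)$ is the sentence
  \[
    \forall m\,\bigl(T(m) \to \exists e_0\,\exists e_1\,
    (C(\cdot,e_0,e_1) \text{ is an $F$-selector below } m)\bigr).
  \]
\end{defn}

Let $P(j)$, with parameters $m$, $e_0$, $e_1$, say that $j$ numbers a
square of $\mathbb{T}_m$, and that there are $u_1$, \dots, $u_4$ in $C$
which represent the numbers of its sides, in order, and satisfy
$R(u_1,\dots,u_4)$. Put
\[
  I_C(x) \equiv \exists c\,\forall j{\le}x\,(\text{the $j$th binary digit
  of $c$ is $1$} \leftrightarrow P(j)).
\]

\begin{lem}\label{lem:refute}
  $\Sel(C,\approx,T) \to (\Ind(I_C,T) \to G(T))$ is arithmetically valid.
\end{lem}

\begin{proof}
  Assume both antecedents, and suppose $T(m)$ and $\Theta(m)$. Choose
  parameters for which $C$ is a $\approx$-selector below~$m$. The formula
  $P(j)$ respects $\sim$ in~$j$, and one digit of a number can always be
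  changed. So $I_C$ is progressive, and there is a number $c$ which codes
  the set of squares satisfying~$P$.

  Let $\kappa$ be a cube. The numbers of its edges are below $m$, so they
  have representatives $x_1$, \dots, $x_{12}$ in~$C$. Any other
  representatives in $C$ are $\approx$-equivalent to these. Hence
  $R(\vec x^{\,q})$ holds iff the $q$th face of $\kappa$ satisfies~$P$. By
  $\Theta(m)$, the set coded by $c$ contains a number of faces of $\kappa$
  congruent to~$b(\kappa)$. This holds for all $\kappa$. But
  \eqref{eq:parity}, stated for all $m \ge 81$ and all coded sets, is a
  sentence of~$\Th$.
\end{proof}

\section{Selectors with Few Critical Formulas}\label{sec:orbit}

If $p$ is a Skolem function for the predecessor, the orbit $m$, $pm$,
$ppm$, \dots, stopped when it reaches zero, contains exactly one
representative of each number up to~$m$. For $m = M_n$ we can define
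this orbit by a long disjunction. The difficulty is to prove, with only
$O(n)$ quantifier inferences, that the disjunction is long enough. To
do so we let propositional logic compute with the lengths of orbits.

Consider the following formulas in the predicate symbols $A$, $B$, $L$,
and~$O$:
\begin{gather}
  Z(x) \land Z(y) \land Z(z) \to A(x,y,z), \label{a1}\\
  A(x,y,z) \to A(y,x,z), \label{a2}\\
  \lnot Z(x) \land \lnot Z(z) \land A(px,y,pz) \to A(x,y,z), \label{a3}\\
  Z(y) \land \lnot Z(z) \land Z(pz) \to B(y,z), \label{b1}\\
  \lnot Z(y) \land B(py,x) \land A(x,x,z) \to B(y,z), \label{b2}\\
  L(z) \land A(w,y,z) \to \bigl(O(w,u) \leftrightarrow u \approx w \lor
  (\lnot Z(w) \land O(pw,u))\bigr). \label{o}
\end{gather}
Let $\Phi$ be the conjunction of their universal closures. Put
\begin{align*}
  I(z) &\equiv \forall x\,\forall y\,(\Add(x,y,z) \to A(x,y,z)) \land
    \forall y\,(\Exp(y,z) \to B(y,z)),\\
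  \Bd(T,L) &\equiv \forall m\,(T(m) \land \forall z{\le}m\,I(z) \to L(m)).
\end{align*}
Let $J(w)$, with parameter $m$, say: if $w \le m$, then $O(w,\cdot)$ is
a $\approx$-selector below $w+1$, and all its elements are $\le w$.
Finally, let $C_O(u,e_0,e_1) \equiv O(e_0,u)$.

\begin{lem}\label{lem:orbit}
  The following are arithmetically valid:
  \begin{enumerate}
    \item $\Sk_p \land \forall z\,(Z(ppz) \to L(z)) \to \Bd(\Two,L)$.
    \item $\forall y\,\forall z\,(L(y) \land B(y,z) \to L'(z)) \land
    \Bd(T,L) \to \Bd(T^\ex,L')$.
    \item $\Sk_p \land \Phi \land \Bd(T,L) \land \Ind(I,T) \land \Ind(J,T)
    \to \Sel(C_O,\approx,T)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Under $\Sk_p$, the element $px$ represents $\max(x-1,0)$. This
  gives~(1).

  For (2), suppose $T(y)$, $\Exp(y,m)$, and $\forall z{\le}m\,I(z)$. Since
  $y \le m$, $\Bd(T,L)$ yields $L(y)$. From $I(m)$ we get $B(y,m)$, and
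  hence $L'(m)$.

  For (3), we first show that $I$ is progressive. Assume that it holds
  below~$z$. Suppose $\Add(x,y,z)$. If $Z(z)$, then $A(x,y,z)$ by
  \eqref{a1}. Otherwise one of $x$, $y$ is nonzero, and by \eqref{a2} we
  may assume that it is~$x$. Then $\Add(px,y,pz)$ and $pz < z$, so
  $A(px,y,pz)$, and \eqref{a3} gives $A(x,y,z)$. Now suppose $\Exp(y,z)$.
  If $Z(y)$, then $B(y,z)$ by \eqref{b1}. Otherwise take $x$ with
  $\Exp(py,x)$. Then $x < z$, so $B(py,x)$. Also $\Add(x,x,z)$, so
  $A(x,x,z)$ by what was just shown. By \eqref{b2}, $B(y,z)$.

  Suppose $T(m)$. By $\Ind(I,T)$ we have $\forall z{\le}m\,I(z)$, and so
  $L(m)$. If $w \le m$, there is $y$ with $\Add(w,y,m)$, and hence with
  $A(w,y,m)$. By \eqref{o},
  \[
    O(w,u) \leftrightarrow u \approx w \lor (\lnot Z(w) \land O(pw,u))
    \qquad\text{for all $w \le m$ and all $u$.}
  \]
  So $O(w,\cdot)$ is the $\approx$-class of $w$ if $Z(w)$, and otherwise
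  it is the union of this class with $O(pw,\cdot)$. In the second case, if
  $J(pw)$ holds, then $O(pw,\cdot)$ is a $\approx$-selector below $w$ which
  contains only elements less than~$w$. Thus $J$ is progressive, and $J(m)$
  follows. Take $e_0 = m$.
\end{proof}

\begin{lem}\label{lem:taut}
  For every $n$ there are formulas $A$, $B$, $O$, $L_0$, \dots, $L_n$ for
  which \eqref{a1}--\eqref{o} (with $L_n$ for $L$), and also
  \[
    Z(ppz) \to L_0(z) \quad\text{and}\quad
    L_k(y) \land B(y,z) \to L_{k+1}(z) \quad (k<n),
  \]
  are tautologies.
\end{lem}

\begin{proof}
  Let $H = M_n + 1$ and write $[i]$ for $\min(i,H)$. Given an assignment
  of truth values to atoms, and a term $t$, let $d(t)$ be the least $i <
  H$ such that $Z(p^i t)$ is true, and $d(t) = H$ if there is none. Under
  every assignment,
  \begin{equation}\label{eq:d}
    d(t) = 0 \text{ if $Z(t)$ is true,} \qquad
    d(t) = [d(pt)+1] \text{ otherwise.}
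  \end{equation}
  Any condition on $d(x)$, $d(y)$, and $d(z)$ is a truth function of the
  atoms $Z(p^i x)$, $Z(p^i y)$, $Z(p^i z)$ with $i < H$. So it is expressed
  by a quantifier-free formula, and substituting terms in that formula
  gives the same condition on those terms. Let
  \begin{align*}
    A(x,y,z) &\text{ express } d(z) = [d(x)+d(y)],\\
    B(y,z) &\text{ express } d(z) = [2^{d(y)}],\\
    L_k(z) &\text{ express } d(z) \le M_k.
  \end{align*}
  We have $[[i]+j] = [i+j]$ and $[2^{[i]}] = [2^i]$. Together with
  \eqref{eq:d}, this shows that \eqref{a1}--\eqref{b2} are true under every
  assignment. So are the formulas displayed in the lemma, since $M_0 = 2$
  and $M_{k+1} = 2^{M_k}$. Finally, let
  \[
    O(w,u) \equiv \bigvee_{i<H}\Bigl(u \approx p^i w \land
    \bigwedge_{j<i} \lnot Z(p^j w)\Bigr).
  \]
  The formula $u \approx w \lor (\lnot Z(w) \land O(pw,u))$ is
  tautologically equivalent to the same disjunction taken over $i \le H$.
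  If $L_n(z)$ and $A(w,y,z)$ are true, then $d(w) < H$, so the disjunct for
  $i = H$ is false. Hence \eqref{o} is a tautology.
\end{proof}

\begin{thm}\label{thm:tower}
  The sentences $E_n$ are valid, have size $O(n)$, and contain neither
  identity nor function symbols. Moreover:
  \begin{enumerate}
    \item $E_n^\et$ has an $\et$-proof with critical count $O(n)$.
    \item $E_n$ has a $\QC$-proof from $\Sk_p$ with quantifier count
    $O(n)$.
    \item For large $n$, every proof of $E_n$ in $\QC$, and even in
    $\QC^=$, has quantifier count at least $M_{n-1}$, a tower of $n$ twos.
  \end{enumerate}
\end{thm}

\begin{proof}
  Substitute the formulas of Lemma~\ref{lem:taut} into
  Lemma~\ref{lem:orbit}, and take the closures of the $n+7$ tautologies as
  premises. One block of kind (1) and $n$ blocks of kind (2) yield
  $\Bd(T_n,L_n)$. Corollary~\ref{cor:ind} supplies $\Ind(I,T_n)$ and
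  $\Ind(J,T_n)$, so a block of kind (3) yields $\Sel(C_O,\approx,T_n)$.
  Another application of Corollary~\ref{cor:ind}, together with
  Lemma~\ref{lem:refute}, gives $G(T_n)$. We have used $O(n)$ premises of
  the kinds allowed in Lemma~\ref{lem:assembly}(1). This proves (1) and
  (2), and (2) implies that $E_n$ is valid. Part (3) is
  Theorem~\ref{thm:lower}.
\end{proof}

If all tautologies are axioms, as they are in~\cite{BZ}, the
$\et$-proof in (1) can be taken to have $O(n)$ lines.

\begin{rem}\label{rem:optimal}
  Suppose a prenex sentence has $v$ quantifiers and its translation has an
  $\et$-proof with critical count~$k$. Then the translation of its Herbrand
  form has one with critical count $k + O(v)$. By the extended first
  $\eps$-theorem in the quantitative form of~\cite{MZ}, there is a Herbrand
  disjunction whose length is bounded by a tower of twos of height
  $O(k+v)$. From it the sentence is recovered with $O(v)$ quantifier
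  inferences per disjunct. Now $E_n$ is equivalent, with $O(n)$ quantifier
  inferences, to a prenex sentence with $O(n)$ quantifiers. So
  Theorem~\ref{thm:tower} shows that this method is optimal up to a
  constant factor in the height of the tower.
\end{rem}

\section{Selectors with Few Lines and Symbols}\label{sec:pairing}

The tautologies of Lemma~\ref{lem:taut} are very large. We now
construct a selector which needs no such tautologies. It consists of
the values of all balanced terms of depth $n$ built by the pairing
function $g$ from two fixed elements. Without identity we cannot say
that an element \emph{is} the value of a subterm. But we can say that
it is indistinguishable from that value in all the contexts that remain
to be applied.

Let $\Eq(F)$ say that $F$ is an equivalence relation contained
in~$\sim$. Suppressing the parameters $e_0$, $e_1$, put
\begin{align*}
  F^*(x,x') &\equiv x \sim x' \land \forall y\,\bigl(F(g(x,y),g(x',y))
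    \land F(g(y,x),g(y,x'))\bigr),\\
  S_F(u) &\equiv F(u,e_0) \lor F(u,e_1),\\
  C^F(u) &\equiv \exists x\,\exists y\,\bigl(C(x) \land C(y) \land
    F(u,g(x,y))\bigr).
\end{align*}

\begin{lem}\label{lem:pairing}
  The following are arithmetically valid:
  \begin{enumerate}
    \item $\Eq(\approx)$ and $\Eq(F) \to \Eq(F^*)$.
    \item $\Eq(F) \to \Sel(S_F,F,\Two)$.
    \item $\Sk_g \to \bigl(\Eq(F) \to (\Sel(C,F^*,T) \to
    \Sel(C^F,F,T^\sq))\bigr)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Part (1) is immediate. For (2), let $e_0$ and $e_1$ represent $0$
  and~$1$.

  For (3), note that $g(x,y)$ represents $\langle x,y\rangle$. We show that
  if $C$ is an $F^*$-selector below $a$, then $C^F$, with the same
  parameters, is an $F$-selector below~$a^2$. Every number below $a^2$ is
  the pair of two numbers below~$a$. If $x, y \in C$ represent these, then
  $g(x,y)$ represents the pair and belongs to~$C^F$.

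  Suppose $u \sim u'$, $F(u,g(x,y))$, and $F(u',g(x',y'))$, with $x$, $y$,
  $x'$, $y'$ in~$C$. Then $g(x,y) \sim g(x',y')$. Since pairing is
  injective, $x \sim x'$ and $y \sim y'$. Hence $F^*(x,x')$ and
  $F^*(y,y')$. So any two neighbors in the list
  \[ u,\quad g(x,y),\quad g(x',y),\quad g(x',y'),\quad u' \]
  are $F$-equivalent, and $F(u,u')$ follows.
\end{proof}

\begin{thm}\label{thm:lines}
  The sentences $E'_n$ are valid, have size $O(n)$, and contain neither
  identity nor function symbols. Moreover:
  \begin{enumerate}
    \item $(E'_n)^\et$ has a schematic $\et$-proof of length $O(n)$.
    \item $E'_n$ has a schematic $\QC$-proof from $\Sk_g$ of length $O(n)$
    and size $2^{O(n)}$.
    \item For large $n$, every $\QC^=$-proof of $E'_n$ has length at least
    $2^{2^{n-2}}$.
  \end{enumerate}
\end{thm}

\begin{proof}
  Define the equivalence relations from the top down, and the selectors
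  from the bottom up:
  \[
    F_n \equiv {\approx}, \quad F_k \equiv F_{k+1}^*, \qquad
    C_0 \equiv S_{F_0}, \quad C_{k+1} \equiv C_k^{F_{k+1}} \qquad (k<n).
  \]
  Each step multiplies the largest size so far by at most a constant, so
  all these formulas have size $2^{O(n)}$. By Lemma~\ref{lem:pairing}(1) we
  derive $\Eq(F_k)$ for $k = n$, \dots,~$0$. By parts (2) and (3) we then
  derive $\Sel(C_k,F_k,D_k)$ for $k = 0$, \dots,~$n$. Now
  Corollary~\ref{cor:ind} and Lemma~\ref{lem:refute} yield $G(D_n)$. This
  is a derivation by modus ponens from blocks and $\Sk_g$ with $O(n)$ lines
  of size $2^{O(n)}$. So (1) and (2) follow from
  Lemma~\ref{lem:assembly}(2). Part (3) follows from
  Theorem~\ref{thm:lower}.
\end{proof}

\begin{cor}\label{cor:symbols}
  There is $\delta > 0$ such that, for arbitrarily large $s$, some sentence
  not containing $g$ has a schematic $\QC$-proof from $\Sk_g$ of size at
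  most~$s$, but no $\QC^=$-proof of size less than $2^{s^\delta}$.
\end{cor}

\begin{proof}
  Let $s = 2^{cn}$ bound the size in Theorem~\ref{thm:lines}(2), and take
  $\delta = 1/(2c)$.
\end{proof}

Replacing $g(t,t')$ by $\eps_z \Pair(t,t',z)$ increases size only by a
constant factor. So the corollary also holds for predicate logic
extended by $\eps$-terms and critical formulas.

\begin{cor}\label{cor:nested}
  $E'_n$ has a schematic $\QC$-proof of size $O(n^2)$ from $O(n)$ nested
  Skolem axioms. So eliminating nested Skolem axioms from identity-free
  proofs requires at least a doubly exponential increase in size.
\end{cor}

\begin{proof}
  We use Skolem functions to abbreviate formulas. Let $\Sk_f$ be the Skolem
  axiom for $Z(z) \leftrightarrow P(\vec x)$ and a new symbol $f$ with at
  most four arguments. Since there are both zero and nonzero elements,
  \[
    \Sk_f \to \forall \vec x\,(Z(f(\vec x)) \leftrightarrow P(\vec x))
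  \]
  is arithmetically valid. We include these sentences in the list of
  Definition~\ref{defn:blocks}; the name of $f$ is immaterial. We also
  include the valid sentences which say that $\Eq$, $\Sel$, and $\Ind$ are
  unaffected when an argument is replaced by an equivalent predicate.

  In the proof of Theorem~\ref{thm:lines}, the formulas substituted into
  blocks are the $D_k$, the $F_k$, the $C_k$, and $I_{C_n}$ together with its
  $n$ images under iterations of~${}^\sq$. Leaving aside the $D_k$, each of
  these has at most four free variables and is obtained by a fixed scheme
  from at most two earlier ones. Introduce for each in turn a name
  $Z(f(\vec x))$, using the earlier names in its defining formula~$P$. The
  resulting Skolem axioms are nested and have bounded size. Now repeat the
  derivation with names, inserting a bounded number of steps wherever a
  defining formula has to be exchanged for its name or conversely. There
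  are $O(n)$ lines, each of size $O(n)$. Apply Lemma~\ref{lem:assembly}(2).
\end{proof}

\section{The Second Epsilon Theorem in Intermediate Logics}
\label{sec:intermediate}

Let $\mathbf{L}$ be an intermediate propositional logic. Following
\cite{BZ}, the calculi $\mathbf{L}\et$ and $\mathbf{QL}$ are obtained
from the classical ones by allowing only instances of theorems of
$\mathbf{L}$ in place of tautologies. We write $\QH$ for intuitionistic
predicate logic. Let $\Ax$ be a finite set of classically valid schemas,
for instance the quantifier shifts. In a proof in $\mathbf{QL}+\Ax$,
instances of $\Ax$ are included in the quantifier count.

The second $\eps$-theorem may fail for such a logic~\cite{BZ}. Our lower
bound does not rest on such failures: it holds for sentences which are
provable in all of these logics. Since $\Gamma$ and $\Theta$ are fixed, and
the arguments above are unaffected if they are replaced by their
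G\"odel--Gentzen negative translations, we assume that this has been done.

\begin{cor}\label{cor:intermediate}
  Each $E_n$ is provable in $\QH$. For every $\mathbf{L}$ and $\Ax$ as above,
  $E_n^\et$ has an $\mathbf{L}\et$-proof with $O(n)$ critical formulas, but
  every proof of $E_n$ in $\mathbf{QL}+\Ax$ has quantifier count
  $\Omega(M_{n-1})$.
\end{cor}

\begin{proof}
  Since $E_n$ is valid, $\QH$ refutes the negative translation of $\Gamma
  \land \exists m\,(T_n(m) \land \Theta(m))$. This formula is built by
  $\land$ and $\exists$ from atoms and negative formulas, so it implies its
  negative translation in~$\QH$. Hence $\QH$ proves~$E_n$.

  Let $\Lambda$ be the conjunction of the critical formulas given by
  Theorem~\ref{thm:tower}(1), and write $E_n^\et$ as $\lnot D$. Then
  $\lnot(\Lambda \land D)$ is a classical tautology. By Glivenko's theorem it
  is intuitionistically provable (the same observation is used
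  in~\cite[\S9]{BZ}). So $E_n^\et$ follows from the same critical formulas
  in~$\mathbf{L}$.

  Finally, by Lemma~\ref{lem:instances} each instance of $\Ax$ has a
  $\QC$-proof of bounded length. A proof in $\mathbf{QL}+\Ax$ with quantifier
  count $q$ thus yields one in $\QC$ with quantifier count $O(q)$, and
  Theorem~\ref{thm:lower} applies.
\end{proof}

\section{Open Problems}

We have determined the cost of the second $\eps$-theorem in terms of the
critical count, up to a constant factor in the height of the tower. For the
finer measures we have proved lower bounds only. In particular, Pudl\'ak's
question asks for a superexponential speed-up \emph{in symbols} from a
\emph{single} Skolem axiom. Without using identity, we obtain a
superexponential speed-up if either condition is relaxed
(Theorem~\ref{thm:lines} and Corollary~\ref{cor:nested}), and an exponential
one if both are kept (Corollary~\ref{cor:symbols}). We do not claim more.

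The selector of Section~\ref{sec:pairing} uses one indiscernibility relation
for each level of a term, and each level squares the number of objects
selected. Is the resulting doubly exponential bound optimal for the length
of schematic proofs, and for the size of proofs from nested Skolem axioms?

Our short proofs combine an $\eps$-term of rank one with cut formulas of
growing quantifier depth, whose translations have growing rank. The standard
bounds for Hilbert's elimination procedure depend on the ranks present. It
would be interesting to know the exact cost of the second $\eps$-theorem for
proofs whose critical formulas have a fixed rank.

\end{document}
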